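\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inpr}[1]{\langle #1\rangle}
\newcommand{\wto}{\xrightarrow{\mathrm{w}}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dep}{dep}
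\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\con}{con}

\title{Global consistency of estimated optimal transport plans:\\ an exact tail criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Empirical optimal transport maps towards a reference distribution on a convex body are known to converge uniformly on $\Rd$ when the body is strictly convex, a condition that excludes the unit cube. Here, arbitrary convex bodies are treated. A condition on the tail of the sampled distribution, expressed through the halfspace depth regions of the body, is shown to be sufficient for Hausdorff convergence of the entire graphs. Under every tail bound that violates the condition, convergence fails for some distribution with a Lipschitz transport map. For the cube and every other polytope, the condition reads $\int_0^\infty \prob(|X|>r)^{1/(d-1)}\dd r<\infty$. It then yields almost sure convergence, also for ranks based on Halton points, and the convergence is uniform exactly when the population map is uniformly continuous. The known local consistency results are shown to hold without uniqueness of the optimal coupling.
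\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}

Let $P$ and $Q$ be Borel probability measures on $\Rd$, with $d\ge2$, and let $\varPi(P,Q)$ be the set of their couplings. A set $T\subset\Rd\times\Rd$ is regarded as the multivalued mapping $T(x)=\{y:(x,y)\in T\}$. As in \citet{Segers}, we call $T$ an optimal transport plan between $P$ and $Q$, or simply a \emph{plan}, if it is maximal cyclically monotone and contains the support of some $\pi\in\varPi(P,Q)$. Plans exist without moment conditions \citep{McCann}. By Rockafellar's theorem, $T^{-1}=\partial\phi$ for a closed proper convex function $\phi$, unique up to an additive constant. We call $\phi$ the \emph{potential} of $T$. Note that it is a function of $y$.

If $Q$ is a reference distribution on a convex body $C$, then $T$ serves as a multivariate distribution function of $P$ \citep{CGHH,Hallin}. It is estimated by a plan $T_n$ between the empirical distribution $P_n$ of a sample and either $Q$ or a discretization $Q_n$ of it. The values of $T_n$ at the sample points are multivariate ranks. The analogue of the Glivenko--Cantelli theorem is the statement that
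\begin{equation}\label{eq:GC}
 \sup_{x\in\Rd}\,\sup_{y\in T_n(x)}|y-T(x)|\to0,\qquad n\to\infty .
\end{equation}

Under regularity conditions, \eqref{eq:GC} was proved by \citet{Hallin} for the ball and by \citet{GhosalSen} for strictly convex $C$. The most general result that we know of is Theorem~1.1 in \citet{Segers}. Assuming that the optimal coupling is unique, it gives graphical and locally uniform convergence in the interior of $\spt P$. Under further conditions on $T$, it gives uniform convergence on sets that recede only in directions in which $C$ is strictly convex. For the unit cube, which is the reference set of \citet{DebSen}, this rules out every direction with a zero coordinate. The extensions to other costs \citep{dBGL} and to Hilbert spaces \citep{GHS} concern local convergence. \citet{YAW} obtain convergence results for ranks in the cube when $T$ is H\"older and $\phi$ is Lipschitz, so that $P$ has bounded support. The rates for empirical potentials in \citet{GMS} are in integral norms and also require bounded supports.

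The contribution of this paper is to remove strict convexity. This cannot be done for free: the tail of $P$ has to be restricted, and we find the exact restriction for every convex body.

\subsection{Hausdorff convergence and depth regions}

Convergence of closed sets in the Fell topology, also called graphical convergence, disregards what happens near infinity. We use instead the Hausdorff distance $d_H(T_n,T)$ between the entire graphs in $\Rd\times\Rd$. It plays the part of the L\'evy distance between univariate distribution functions. It requires no regularity of $T$, and $d_H(T_n,T)\to0$ implies \eqref{eq:GC} whenever $T$ is single-valued and uniformly continuous.

Let $C\subset\Rd$ be a convex body, i.e., compact and convex with non-empty interior. The halfspace depth of $y\in C$ and the depth region at level $\alpha\ge0$ are
\[
 \dep(y)=\min_{H\ni y}\frac{\vol(H\cap C)}{\vol(C)},\qquad D(\alpha)=\{y\in C:\dep(y)\ge\alpha\},
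\]
where $H$ ranges over closed halfspaces. The set $D(\alpha)$ is compact and convex, and is also known as a floating body of $C$ \citep{NSW}. For $\eps>0$, consider the compact set of midpoints of segments of length $2\eps$,
\[
 C_\eps=\{y\in C: y\pm\eps e\in C\text{ for some unit vector }e\}.
\]
A \emph{tail function} is a non-increasing $F:[0,\infty)\to[0,\infty)$ with limit zero, such as $\bar P(r)=P(\{x:|x|>r\})$. We say that $F$ is \emph{admissible} for $C$ if, for every $\eps>0$,
\begin{equation}\label{eq:adm}
 \Omega_\eps(F,R):=\sup_{y\in C_\eps}\int_R^\infty\dist\bigl(y,D(F(r))\bigr)\dd r\to0,\qquad R\to\infty .
\end{equation}
The supremum over the empty set is zero. If $C$ is strictly convex, then $C_\eps\subset D(\alpha)$ for small $\alpha$, and every tail function is admissible.

Let $\cA$ be the collection of parallelepipeds contained in $C$. If $C$ is the unit cube, let $\cA$ consist only of the axis-parallel boxes in $C$. Our condition on the reference measures is that, for some $a>0$ and $\kappa_n\ge0$,
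\begin{equation}\label{eq:Qn}
 Q_n(A)\ge a\vol(A)-\kappa_n,\qquad A\in\cA .
\end{equation}
It holds with $\kappa_n=0$ if $Q_n=Q$ has a density bounded away from zero on $C$. It holds with $\kappa_n=1/n$ if $Q_n$ is uniform on the first $n$ Halton points in the cube, with bases $p_1,\dots,p_d$. Indeed, every box $A$ contains a product $A'$ of $p_j$-adic intervals with $\vol(A')\ge\vol(A)/\prod_j(2p_j)$, and $A'$ receives one out of every $1/\vol(A')$ consecutive points.

\subsection{Main results}

The first theorem is preparatory. It removes the uniqueness assumption from the theorem of \citet{Segers} and gives global convergence without conditions on $P$. Write $T\llcorner V=T\cap(V\times\Rd)$.

\begin{theorem}\label{thm:local}
Let $P_n\wto P$ and $Q_n\wto Q$. Let $T_n$ be any plan between $P_n$ and $Q_n$ and let $T$ be any plan between $P$ and $Q$.

(a) If $V=\intr(\spt P)$ is non-empty, then $V\subset\dom T$ and $T_n\llcorner V\to T\llcorner V$ in the Fell topology on $V\times\Rd$. All assertions about $T_n$ in \citet[Theorem~1.1]{Segers} hold without the assumption that the cyclically monotone coupling is unique.

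(b) Suppose that $C=\spt Q$ is a convex body containing $\rge T$ and every $\rge T_n$. Then $T$ is the only plan between $P$ and $Q$ with range in $C$, and $T_n\to T$ in the Fell topology on $\Rd\times\Rd$. If $C$ is strictly convex, then $d_H(T_n,T)\to0$.
\end{theorem}

A plan with range in $C$ always exists: redefine the potential of any plan to be $+\infty$ outside $C$. The next theorem dispenses with strict convexity.

\begin{theorem}\label{thm:det}
In the setting of Theorem~\ref{thm:local}(b), let $C$ be any convex body and assume \eqref{eq:Qn} with $\kappa_n\to0$. If $\kappa_n>0$, assume that the potential of $T_n$ is finite and $L_n$-Lipschitz on $C$. Put $F_n(r)=\bar P_n(r)+\kappa_n1_{\{r<L_n\}}$, the last term being zero if $\kappa_n=0$. If
\begin{equation}\label{eq:unifadm}
 \lim_{R\to\infty}\limsup_{n\to\infty}\Omega_\eps(F_n,R)=0\qquad\text{for every }\eps>0,
\end{equation}
then $d_H(T_n,T)\to0$.
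\end{theorem}

By Lemma~\ref{lem:edge} below, \eqref{eq:unifadm} holds for every $C$ if the moments of $P_n$ of some order $p>d-1$ are bounded and $L_n^{d-1}\kappa_n\to0$.

Now let $P_n$ be the empirical distribution of an independent random sample $X_1,\dots,X_n$ from $P$, and let $Q_n$ be concentrated on $C$. An \emph{empirical plan} is a plan $T_n$ between $P_n$ and $Q_n$ whose potential has the form
\begin{equation}\label{eq:emp}
 \phi_n(y)=\max_{1\le i\le n}\{\inpr{X_i,y}-c_i\}\quad(y\in C),\qquad \phi_n(y)=+\infty\quad(y\notin C),
\end{equation}
with $c_1,\dots,c_n$ measurable functions of the sample. Every cyclically monotone coupling of $P_n$ and $Q_n$ is supported by a plan of this form: if it is supported by $\partial\psi$, take $c_i=\psi(X_i)$. For $Q_n=Q$, this is the semi-discrete rank map of \citet{GhosalSen}. For Halton points, it extends the ranks of \citet{DebSen} to $\Rd$.

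\begin{theorem}\label{thm:main}
Let $Q$ have a density bounded away from zero and infinity on a convex body $C=\spt Q$. Let $Q_n\wto Q$ be non-random, concentrated on $C$, and satisfy \eqref{eq:Qn} with $\kappa_n=O(1/n)$. Let $T_n$ be empirical plans and let $T$ be the plan between $P$ and $Q$ with range in $C$. Let $F$ be a tail function.

(a) If $F$ is admissible for $C$, then $d_H(T_n,T)\to0$ in probability for every $P$ such that $\bar P(r)\le F(r)$ for all large $r$.

(b) If $F$ is not admissible for $C$, there exist $\delta>0$ and an absolutely continuous $P$ with $\bar P(r)\le F(r)$ for all large $r$, such that $T$ is single-valued and $1$-Lipschitz and yet $d_H(T_n,T)\ge\delta$ for every $n$ and every sample. In particular, \eqref{eq:GC} fails.

(c) For every $C$, we have $d_H(T_n,T)\to0$ almost surely if
\begin{equation}\label{eq:Lorentz}
 \int_0^\infty\bar P(r)^{1/(d-1)}\dd r<\infty .
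\end{equation}
If $C$ is a polytope, then $F$ is admissible if and only if $\int_0^\infty F(r)^{1/(d-1)}\dd r<\infty$.

(d) Suppose $T$ is single-valued and $d_H(T_n,T)\to0$ almost surely or in probability. Then \eqref{eq:GC} holds, in the same mode, if and only if $T$ is uniformly continuous.
\end{theorem}

On the square, condition \eqref{eq:Lorentz} says that $P$ has a finite mean. For $d\ge3$, any moment of order $p>d-1$ is enough on the cube, but a moment of order $d-1$ is not: apply (b) to a function equal to $(r\log r)^{1-d}$ for large $r$. Condition \eqref{eq:Lorentz} defines the Lorentz space $L^{d-1,1}$. It corresponds to the borderline Sobolev embedding of \citet{Stein} in the $d-1$ directions orthogonal to an edge.

For uniform $Q$ on the cube, $T$ is uniformly continuous if $P$ is a product of continuous distributions, since $T$ then consists of the marginal distribution functions. For uniform $Q$ on any convex body, $T$ is Lipschitz if $P$ is a non-degenerate Gaussian distribution, by \citet[Theorem~4.2]{Kolesnikov} and a linear change of variables. In the first case under \eqref{eq:Lorentz}, and in the second case always, \eqref{eq:GC} holds almost surely.

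The criterion is exact as a condition on tail bounds. It does not decide convergence for an individual $P$ with a non-admissible tail. We also leave open whether a weaker tail condition suffices when the supremum in \eqref{eq:GC} is restricted to the sample points.

The proofs rest on the observation that $d_H(T_n,T)\to0$ once the potentials converge uniformly on each $C_\eps$ (Section~\ref{sec:pot}). They need not converge, or be finite, at extreme points of $C$. Section~\ref{sec:geom} describes the geometry of $C$ near its boundary. Section~\ref{sec:bdry} contains the two central results, an upper bound for convex functions on $C_\eps$ and a matching counterexample. The theorems are proved in Section~\ref{sec:proofs}, and the results of Sections~\ref{sec:pot}--\ref{sec:bdry} in Appendices~\ref{app:pot}--\ref{app:bdry}.

\begin{notation}
The closed unit ball is $\ball$, the convex hull of $A$ is $\con A$, and $x_+=\max(x,0)$. Symmetric sets and random vectors are symmetric about the origin. After a translation, we assume that $\rho\ball\subset C\subset\Delta\ball$ for some $\rho,\Delta>0$. The relations $\lesssim$, $\gtrsim$ and $\asymp$ hold up to positive factors that depend only on $C$, unless stated otherwise.
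\end{notation}

\section{Plans and their potentials}\label{sec:pot}

We use three facts from \citet{Segers}.
\begin{itemize}
\item[(S1)] If $\pi_n\wto\pi$ and $T_n$ is maximal cyclically monotone and contains $\spt\pi_n$, then every Fell accumulation point of $(T_n)_n$ is maximal cyclically monotone and contains $\spt\pi$ (Proposition~4.3).
\item[(S2)] Two maximal monotone mappings containing the support of the same $\pi\in\varPi(P,Q)$ are non-empty and equal at each point of $\intr(\spt P)$. So are their inverses at each point of $\intr(\spt Q)$ (Lemma~4.2).
\item[(S3)] For open $V$, we have $T_n\llcorner V\to T\llcorner V$ if and only if every Fell accumulation point of $(T_n)_n$ agrees with $T$ on $V$ (Proposition~2.4).
\end{itemize}

The next lemma replaces uniqueness of the coupling. It is standard under moment conditions. Without them, it follows from a truncation argument of the kind used in \citet{BGMS}.

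\begin{lemma}[Plans contain all optimal couplings]\label{lem:all}
A plan between $P$ and $Q$ contains the support of every $\pi'\in\varPi(P,Q)$ whose support is cyclically monotone.
\end{lemma}

\begin{lemma}[From potentials to Hausdorff distance]\label{lem:dH}
Let $T$ and $T'$ be maximal cyclically monotone with ranges in $C$. If their potentials are finite on $C_\eps$ and differ there by at most $\eps^2$, then $d_H(T,T')\le5\eps$.
\end{lemma}

\section{Geometry near the boundary of a convex body}\label{sec:geom}

\subsection{Macbeath regions and depth}

For $y\in C$, put $M(y)=(C-y)\cap(y-C)$, so that $y+M(y)$ is the Macbeath region at $y$. For $y,z\in C$ and $\theta\in[0,1]$, convexity gives
\begin{equation}\label{eq:conc}
 \theta M(y)+(1-\theta)M(z)\subset M\bigl(\theta y+(1-\theta)z\bigr),\qquad \theta C_\eps+(1-\theta)C\subset C_{\theta\eps}.
\end{equation}
If $g$ is concave and non-negative on $C$ and $\lambda\in[0,1]$, then
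\begin{equation}\label{eq:harnack}
 |g(z)-g(y)|\le\lambda g(y),\qquad z\in y+\lambda M(y).
\end{equation}
Indeed, $g(z)$ and $g(2y-z)$ are both at least $(1-\lambda)g(y)$, and their sum is at most $2g(y)$.

The following comparison goes back to \citet{ELR} and \citet{BL}. A short proof is included.

\begin{lemma}[Depth and Macbeath regions]\label{lem:mac}
For $y\in\intr C$, we have $\dep(y)\asymp\vol M(y)$.
\end{lemma}

In particular, the depth is bounded away from zero on compact subsets of $\intr C$. Fix $\alpha_*>0$ smaller than its infimum on $\frac12C$. For $b\in\partial C$, $s\in[0,1]$ and $\alpha\in[0,\alpha_*]$, put
\[
 b_s=(1-s)b,\qquad \tau_b(\alpha)=\min\{s:b_s\in D(\alpha)\}\in[0,\tfrac12].
\]
For $s\le\frac12$, put $N_b(s)=M(b_s)/(1-s)$ and $\nu_b(s)=\vol N_b(s)$. Then $M(b_s)\subset N_b(s)\subset2M(b_s)$.

\begin{lemma}[Growth along rays]\label{lem:ray}
Let $b\in\partial C$, $0<\alpha\le\alpha_*$ and $\Lambda\ge1$.
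\begin{itemize}
\item[(a)] The set $N_b(s)$ increases with $s\in[0,\frac12]$, and for $0<s\le t\le\frac12$,
\[ (s/t)^d\,\nu_b(t)\lesssim\nu_b(s)\lesssim(s/t)\,\nu_b(t). \]
\item[(b)] We have $\nu_b(\tau_b(\alpha))\asymp\alpha$. If $\nu_b(s)\le\Lambda\alpha$, then $s\lesssim\Lambda\tau_b(\alpha)$.
\item[(c)] For $s\in[0,1]$, we have $\dist(b_s,D(\alpha))\asymp(\tau_b(\alpha)-s)_+$.
\item[(d)] There is $K\ge1$, depending only on $C$ and $\Lambda$, such that $\Omega_\eps(\Lambda F,R)\le K\Omega_{\eps/K}(F,R)$ for all $\eps>0$, all tail functions $F$ and all $R$ with $\Lambda F(R)\le\alpha_*$.
\end{itemize}
\end{lemma}

By (d), constant multiples of admissible functions are admissible. The next lemma says that edges of polytopes are the least favourable case.

\begin{lemma}[Edges]\label{lem:edge}
Let $\alpha\le\alpha_*$. For $y\in C_\eps$, we have $\dist(y,D(\alpha))\lesssim(\alpha/\eps)^{1/(d-1)}$. If $C$ is a polytope and $b$ is the midpoint of an edge, then $\dist(b,D(\alpha))\gtrsim\alpha^{1/(d-1)}$.
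\end{lemma}

\subsection{Spreading mass over symmetric bodies}

We will average a convex function over an increasing sequence of Macbeath regions and compare the averages by Jensen's inequality. Uniform distributions on nested symmetric bodies need not increase in the convex order, so a substitute is required. It is essential that its constant does not depend on the length of the sequence.

\begin{lemma}[A martingale in a chain of bodies]\label{lem:chain}
There is a constant $K_d$, depending only on $d$, with the following property. For any symmetric convex bodies $N_0\subset\dots\subset N_m$ in $\Rd$, there exist independent symmetric random vectors $\xi_0,\dots,\xi_m$ such that, for every $i$, the sum $\xi_0+\dots+\xi_i$ takes values in $K_dN_i$ and has a density bounded by $K_d/\vol N_i$.
\end{lemma}

\begin{lemma}[Halves and convex combinations]\label{lem:half}
Let $B\subset\Rd$ be a symmetric convex body.
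\begin{itemize}
\item[(a)] Every closed halfspace containing $0$ contains a parallelepiped $A\subset B$ with $\vol A\ge(2d)^{-d}\vol B$. If $B$ is an axis-parallel box, $A$ can be taken to be one too.
\item[(b)] There is a symmetric random vector $\zeta$ in $2d^2B$ such that $\sum_kp_kg(z_k)\le\E g(\zeta)$ for every convex function $g$ that is finite on a neighbourhood of $2d^2B$ and every convex combination $\sum_kp_kz_k=0$ of points $z_k\in B$.
\end{itemize}
\end{lemma}

\section{Convex functions near the boundary}\label{sec:bdry}

In this section, $\phi$ denotes a closed convex function with $\intr C\subset\dom\phi\subset C$. The sets
\[
 G_r=\{z\in C:\partial\phi(z)\cap r\ball\ne\varnothing\},\qquad r\ge0,
\]
are compact and increase with $r$. The first result bounds $\phi$ on $C_\eps$ by its values on
\[
 \Gamma(b,t,\lambda)=\bigcup_{t\le t'\le2t}\bigl(b_{t'}+\lambda M(b_{t'})\bigr),\qquad b\in\partial C,\ 0<t\le\tfrac14,\ 0<\lambda\le\tfrac12 .
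\]
This set lies in $(1-t/2)C$. To see this, apply \eqref{eq:harnack} to the function $g_C$ equal to one minus the gauge of $C$, for which $g_C(b_s)=s$.

\begin{proposition}[Boundary estimate]\label{prop:upper}
For $a>0$ and $\lambda\in(0,\frac12]$, there is $K\ge1$, depending only on $C$, $a$ and $\lambda$, with the following property. Let $\mu$ be a finite measure on $C$, let $\kappa\ge0$, and let $F$ be a tail function such that
\[
 \mu(A)\ge a\vol(A)-\kappa\quad(A\in\cA),\qquad \mu(C\setminus G_r)\le F(r)\quad(r\ge0).
\]
If $\kappa>0$, assume also that $\phi$ is finite and $L$-Lipschitz on $C$ and that $F(r)\ge\kappa$ for $r<L$. Let $t\in(0,\frac14]$ and $R\ge0$ satisfy $K\kappa\le t^d$ and $KF(R)\le1$. Then, for every $\eps>0$ and every $y=b_s\in C_\eps$ with $b\in\partial C$ and $s\le t$,
\begin{equation}\label{eq:upper}
 \phi(y)\le\sup_{\Gamma(b,t,\lambda)}\phi+K\bigl\{Rt+\Omega_{\eps/K}(F,R)\bigr\}.
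\end{equation}
\end{proposition}

If $F$ is not admissible, slopes along segments at the boundary can be changed by a fixed amount infinitely often without violating the tail bound. No potential that is continuous on $C$ can follow all these changes.

\begin{proposition}[Plans that cannot be approximated]\label{prop:lower}
Let $Q$ have a bounded density on $C$ and let $F$ be a tail function that is not admissible. There exist $\delta>0$ and a function $\phi$ as above such that:
\begin{itemize}
\item[(i)] $T=(\partial\phi)^{-1}$ is single-valued and $1$-Lipschitz on $\Rd$;
\item[(ii)] $Q(|\nabla\phi|>r)\le F(r)$ for all large $r$;
\item[(iii)] $d_H(T',T)\ge\delta$ for every maximal cyclically monotone $T'$ whose potential is finite and continuous on $C$ and infinite elsewhere.
\end{itemize}
\end{proposition}

\section{Proofs of main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
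Let $\pi_n\in\varPi(P_n,Q_n)$ be supported by $T_n$ and let $S$ be the Fell limit of a subsequence of $(T_n)_n$. By tightness, $\pi_n\wto\pi'\in\varPi(P,Q)$ along a further subsequence. By (S1), $S$ is a plan containing $\spt\pi'$. By Lemma~\ref{lem:all}, $T$ contains $\spt\pi'$ too.

\smallskip\noindent\textbf{(a)} The first sentence follows from (S2) and (S3). Parts (b)--(d) of \citet[Theorem~1.1]{Segers} are deduced there from this sentence, without further use of uniqueness.

\smallskip\noindent\textbf{(b)} By Lemma~\ref{lem:all} and (S2), the potentials of two plans with range in $C$ have the same non-empty subdifferentials on $\intr C$, so they differ there by a constant. Both are closed and have their domains in $C$. Hence they differ by that constant everywhere \citep[Corollary~7.3.4]{Rockafellar}, and the plans are equal. Since $\rge S\subset C$, we get $S=T$. Fell space is compact, so $T_n\to T$.

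By Attouch's theorem \citep[Theorem~12.35]{RW}, graphical convergence of subdifferentials implies that the potentials $\phi_n$ of $T_n$, with suitable additive constants, epi-converge to the potential $\phi$ of $T$. By the definition of epi-convergence and by \citet[Theorem~7.17]{RW},
\begin{equation}\label{eq:epi}
 \begin{gathered}
 \liminf_{n\to\infty}\phi_n(y_n)\ge\phi(y)\quad\text{whenever }y_n\to y,\\
 \phi_n\to\phi\quad\text{uniformly on compact subsets of }\intr C .
 \end{gathered}
\end{equation}
If $C$ is strictly convex, each $C_\eps$ is a compact subset of $\intr C$, and Lemma~\ref{lem:dH} yields $d_H(T_n,T)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Normalize the potentials so that \eqref{eq:epi} holds. By Lemma~\ref{lem:dH}, it suffices to show that $\phi$ is finite on $C_\eps$ and $\phi_n\to\phi$ uniformly on $C_\eps$, for every $\eps>0$.

We apply Proposition~\ref{prop:upper} to $\phi_n$, with $\mu=Q_n$, $\kappa=\kappa_n$ and $F=F_n$. The function $\phi_n$ is finite on $\intr C$: by assumption if $\kappa_n>0$, and by (S2) if $\kappa_n=0$, as then $\spt Q_n=C$. If $(x,y)\in T_n$ and $|x|\le r$, then $y\in G_r$, so $Q_n(C\setminus G_r)\le\bar P_n(r)$. Since $(P_n)_n$ is tight and $\kappa_n\to0$, for each $\lambda$ there is $R_0$ such that, for any $R\ge R_0$ and $t\in(0,\frac14]$, inequality \eqref{eq:upper} applies for all large $n$.

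First take $\lambda=\frac12$, $t=\frac14$ and $R$ large. The sets $\Gamma(b,t,\lambda)$ and the points $b_s$ with $s>t$ lie in $\frac78C$. By \eqref{eq:unifadm} and \eqref{eq:epi}, it follows that $\limsup_n\sup_{C_\eps}\phi_n<\infty$. Hence $\phi$ is bounded on $C_\eps$, for every $\eps>0$.

As $C_\eps$ is compact, uniform convergence follows if $\phi_n(y_n)\to\phi(y)$ whenever $y_n\to y$ in $C_\eps$. In view of \eqref{eq:epi}, only the upper limit for $y\in\partial C$ needs attention. Write $y_n=(1-s_n)b^n$ with $b^n\in\partial C$, so that $b^n\to y$ and $s_n\to0$. Fix $\lambda$, $t$ and $R\ge R_0$, and let $n$ be large. A point of $\Gamma(b^n,t,\lambda)$ has the form $p+\lambda v$, with $p=(1-t')b^n$ and $v\in M(p)$. By \eqref{eq:conc}, $p\in C_{\eps/2}$ and $p+v/2\in C_{\eps/4}$. With $c=\sup_{C_{\eps/4}}\phi$, convexity gives
\[
 \phi(p+\lambda v)\le(1-2\lambda)\phi(p)+2\lambda c .
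\]
Since $\phi_n\to\phi$ uniformly on $(1-t/2)C$, where $\phi$ is continuous, \eqref{eq:upper} implies
\[
 \limsup_{n\to\infty}\phi_n(y_n)\le(1-2\lambda)\max_{t\le t'\le2t}\phi\bigl((1-t')y\bigr)+2\lambda c+K\Bigl\{Rt+\limsup_{n\to\infty}\Omega_{\eps/K}(F_n,R)\Bigr\}.
\]
A closed convex function is continuous along segments in its domain, so the maximum tends to $\phi(y)$ as $t\to0$. Let first $t\to0$, then $R\to\infty$, and finally $\lambda\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function \eqref{eq:emp} is Lipschitz on $C$ with constant $L_n=\max_i|X_i|$, and $\bar P_n(r)\ge1/n$ for $r<L_n$. Hence $F_n\le c\bar P_n$ for a constant $c\ge1$. Almost surely, $P_n\wto P$. By Lemma~\ref{lem:dH}, $d_H(T_n,T)$ is a continuous function of $(X_i,c_i)_{i\le n}$ and is thus measurable.

\smallskip\noindent\textbf{(a)} Let $\Lambda>1$ and let $\mathcal E_n$ be the event that $\bar P_n(r)\le\Lambda\bar P(r)$ for all $r$. By the inequality of \citet{Daniels}, $\prob(\mathcal E_n)\ge1-1/\Lambda$. On $\mathcal E_n$, we have $F_n\le c\Lambda F$ beyond a fixed radius, and $c\Lambda F$ is admissible by Lemma~\ref{lem:ray}(d). For almost every outcome, Theorem~\ref{thm:det} thus applies along the indices $n$ for which $\mathcal E_n$ occurs. So $1_{\mathcal E_n}d_H(T_n,T)\to0$ almost surely, and $\limsup_n\prob[d_H(T_n,T)>\eta]\le1/\Lambda$ for every $\eta>0$. Let $\Lambda\to\infty$.

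\smallskip\noindent\textbf{(b)} Take $\phi$ from Proposition~\ref{prop:lower} and let $P$ be the image of $Q$ under $\nabla\phi$. Then $T=(\partial\phi)^{-1}$ is the plan between $P$ and $Q$ with range in $C$. If $N$ is a Lebesgue null set, so is $\{\nabla\phi\in N\}\subset T(N)$, because $T$ is Lipschitz. Hence $P$ is absolutely continuous. The function \eqref{eq:emp} is continuous on $C$, so $d_H(T_n,T)\ge\delta$. As $\dom T_n=\Rd$, the supremum in \eqref{eq:GC} is at least $d_H(T_n,T)$.

\smallskip\noindent\textbf{(c)} The statement on polytopes follows from Lemma~\ref{lem:edge}. By the same lemma and Theorem~\ref{thm:det}, almost sure convergence follows if $\sup_nY_n(R)\to0$ almost surely as $R\to\infty$, where $Y_n(R)=\int_R^\infty\bar P_n(r)^{1/(d-1)}\dd r$. The empirical distributions form a reverse martingale and $x\mapsto x^{1/(d-1)}$ is concave. By Jensen's inequality, $Y_N(R),Y_{N-1}(R),\dots,Y_1(R)$ is a non-negative supermartingale for each $N$. The maximal inequality gives
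\[
 \prob\Bigl[\max_{n\le N}Y_n(R)>\eta\Bigr]\le\frac{\E Y_N(R)}{\eta}\le\frac1\eta\int_R^\infty\bar P(r)^{1/(d-1)}\dd r .
\]
Let $N\to\infty$ and use that $Y_n(R)$ is non-increasing in $R$.

\smallskip\noindent\textbf{(d)} Let $\sigma_n$ be the supremum in \eqref{eq:GC} and put $h=d_H(T_n,T)$. If $T$ has modulus of continuity $\varpi$, then $\sigma_n\le h+\varpi(h)$. This proves sufficiency.

Conversely, fix $n$ and a sample, and let $|x_k-x_k'|\to0$. Choose $y_k\in T_n(x_k)$ and $y_k'\in T_n(x_k')$. Along a subsequence, $y_k\to y$ and $y_k'\to y'$. The subgradient inequalities at $y_k$ and $y_k'$ give
\[
 \phi_n\bigl(\tfrac12(y_k+y_k')\bigr)\ge\tfrac12\bigl\{\phi_n(y_k)+\phi_n(y_k')\bigr\}+\tfrac14\inpr{x_k-x_k',y_k'-y_k}.
\]
In the limit, $\phi_n(\frac12(y+y'))\ge\frac12\{\phi_n(y)+\phi_n(y')\}$. An index $i$ that attains the maximum in \eqref{eq:emp} at the midpoint therefore attains it at $y$ and $y'$ as well. So $y,y'\in T_n(X_i)$ and $|y-y'|\le2\sigma_n$. It follows that $\limsup_k|T(x_k)-T(x_k')|\le4\sigma_n$. If $\sigma_n$ takes arbitrarily small values, $T$ is uniformly continuous.
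\end{proof}

\appendix

\section{Proofs for Section~\ref{sec:pot}}\label{app:pot}

\begin{proof}[Proof of Lemma~\ref{lem:all}]
Let the plan be $\partial\psi$ and let it support $\pi\in\varPi(P,Q)$. Let $\spt\pi'\subset\partial\chi$, with $\chi$ closed and convex. Writing a star for the convex conjugate, $f=\chi-\psi$ is well defined and finite $P$-almost everywhere, and $g=\psi^*-\chi^*$ is so $Q$-almost everywhere. By the Fenchel--Young inequality and its case of equality,
\begin{align*}
 f(x)-g(y)&=\chi(x)+\chi^*(y)-\inpr{x,y}\ge0&&\pi\text{-almost everywhere},\\
 f(x)-g(y)&=\inpr{x,y}-\psi(x)-\psi^*(y)\le0&&\pi'\text{-almost everywhere}.
\end{align*}
The bounded function $\arctan f(x)-\arctan g(y)$ has the same integral under $\pi$ and $\pi'$, which must then be zero. So equality holds in the second line, and $\pi'$ is concentrated on the closed set $\partial\psi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dH}]
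We use Minty's parametrization. Let $\phi$ and $\phi'$ be the potentials, let $(x,y)\in T$ and put $w=x+y$. Then $y$ minimizes $\Phi=\phi+\frac12|\cdot-w|^2$. Let $y'$ minimize $\Phi'=\phi'+\frac12|\cdot-w|^2$. The point $(w-y',y')$ belongs to $T'$ and is at distance $\sqrt2\,|y-y'|$ from $(x,y)$. By symmetry, it suffices to show that $|y-y'|<3\eps$.

Suppose not. Then $p=(2y+y')/3$ and $q=(y+2y')/3$ belong to $C_\eps$. The function $\Phi-\frac12|\cdot-y|^2$ is convex and minimal at $y$, so it is at least as large at $q$ as at $p$. Hence $\Phi(q)-\Phi(p)\ge\frac32\eps^2$, and likewise $\Phi'(p)-\Phi'(q)\ge\frac32\eps^2$. Adding up gives $(\phi-\phi')(q)-(\phi-\phi')(p)\ge3\eps^2$, a contradiction.
\end{proof}

\section{Proofs for Section~\ref{sec:geom}}\label{app:geom}

\begin{proof}[Proof of Lemma~\ref{lem:mac}]
Write $M=M(y)$. Every halfspace containing $y$ contains half of $y+M$, which gives the lower bound. For the upper bound, let $\Sigma$ be the intersection of $C-y$ with the boundary of $(d+1)M$.

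Suppose $0\in\con\Sigma$. By Carath\'eodory's theorem, $0=\sum_{k=0}^dp_kz_k$ with $z_k\in\Sigma$ and $1/(d+1)\le p_0<1$. Then $-p_0z_0/(1-p_0)\in C-y$. So $\pm z_0/d\in C-y$ and $z_0\in dM$, a contradiction.

Hence some closed halfspace $H$ containing $0$ misses the compact set $\Sigma$. The convex set $H\cap(C-y)$ contains $0$ and misses the boundary of $(d+1)M$. Its volume is thus at most $(d+1)^d\vol M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ray}]
(a) Let $s\le t$. Write $b_t$ as a convex combination of $b_s$ and $0$, and $b_s$ as one of $b_t$ and $b$. Then \eqref{eq:conc} gives $N_b(s)\subset N_b(t)$ and $(s/t)M(b_t)\subset M(b_s)$, whence the lower bound.

Let $f$ be linear with $f(b)=1$ and $f\le1$ on $C$. Then
\begin{equation}\label{eq:slab}
 |f|\le s/(1-s)\le2s\quad\text{on }N_b(s).
\end{equation}
Since $b_t\pm tb\in C$, we have $\pm tb\in N_b(t)$. So the sets $\frac12N_b(s)+\frac\sigma2b$ with $|\sigma|\le t$ lie in $N_b(t)$. By \eqref{eq:slab}, their interiors are disjoint for values of $\sigma$ spaced $4s$ apart. There are at least $t/(2s)$ such values, which proves the upper bound.

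(b) Put $\tau=\tau_b(\alpha)$, which is positive because boundary points have depth zero. We have $\dep(b_{\tau/2})<\alpha\le\dep(b_\tau)$, so Lemma~\ref{lem:mac} and (a) give $\nu_b(\tau)\asymp\alpha$. If $s>\tau$ and $\nu_b(s)\le\Lambda\alpha$, then $\alpha\lesssim(\tau/s)\nu_b(s)\le(\tau/s)\Lambda\alpha$, as required.

(c) For $s\ge\tau$, both sides vanish. For $s<\tau$, the distance is at most $|b_s-b_\tau|\le\Delta(\tau-s)$. Since $D(\alpha)\supset\frac\rho2\ball$, the gauge of $D(\alpha)$ is $(2/\rho)$-Lipschitz. Its value at $b_s$ is $(1-s)/(1-\tau)\ge1+\tau-s$. The distance is therefore at least $\frac\rho2(\tau-s)$.

(d) By (b), there is $K\ge1$ such that $\tau_b(\Lambda\alpha)\le K\tau_b(\alpha)$ whenever $\Lambda\alpha\le\alpha_*$. By (c),
\[
 \dist\bigl(b_s,D(\Lambda\alpha)\bigr)\lesssim K\bigl(\tau_b(\alpha)-s/K\bigr)_+\lesssim K\dist\bigl(b_{s/K},D(\alpha)\bigr).
\]
If $b_s\in C_\eps$, then $b_{s/K}\in C_{\eps/K}$ by \eqref{eq:conc}. Set $\alpha=F(r)$, integrate, and increase $K$.
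\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
Write $y=b_s$ and $\tau=\tau_b(\alpha)$. We may assume $s<\tau$. The set $N_b(\tau)$ contains $M(y)$, hence a segment of length $2\eps$. By \eqref{eq:conc}, it also contains $\tau\rho\ball$. So $\alpha\asymp\nu_b(\tau)\gtrsim\eps\tau^{d-1}$, and Lemma~\ref{lem:ray}(c) gives the first claim.

If $b$ is the midpoint of an edge, \eqref{eq:slab} holds for the linear functions that define the facets through this edge. Their common kernel is a line. So $N_b(\tau)$ lies in a cylinder of bounded length and radius $\lesssim\tau$. It follows that $\alpha\lesssim\tau^{d-1}$, and Lemma~\ref{lem:ray}(c) gives the second claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
The claim does not depend on the normalization of Lebesgue measure. We use induction on $d$, the case $d=0$ being trivial.

Split $\{0,\dots,m\}$ into blocks, starting from the top. Given the top index $q$ of a block, its bottom index $p$ is the least one with $N_p\not\subset\frac12N_q$. The next block has top index $p-1$, so that the bodies at the tops of successive blocks shrink by a factor of at least two.

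Consider a block $\{p,\dots,q\}$. Pick $e\in N_p\setminus\frac12N_q$ and a linear function $f$ with $f(e)=1$ and $|f|\le2$ on $N_q$. Let $H$ be its kernel, and give $\Rd=\mathbb Re\oplus H$ the product Lebesgue measure. For $i$ in the block, the decomposition $x=f(x)e+(x-f(x)e)$ shows that
\[
 N_i\subset[-2e,2e]+3(N_i\cap H),\qquad\text{so}\qquad\vol N_i\le4\cdot3^{d-1}\vol_H(N_i\cap H).
\]
Apply the induction hypothesis to $N_p\cap H\subset\dots\subset N_q\cap H$ to obtain $\xi_p,\dots,\xi_q$. Add to $\xi_p$ an independent vector that is uniform on $[-e,e]$. Then $\xi_p+\dots+\xi_i$ lies in $(K_{d-1}+1)N_i$ and has a density bounded by $2\cdot3^{d-1}K_{d-1}/\vol N_i$.

Take the blocks independent. Adding the vectors of the lower blocks does not increase the bound on the density. Their sum lies in $(K_{d-1}+1)(1+\frac12+\frac14+\cdots)N_i$. We may thus take $K_d=3^d(K_{d-1}+1)$.
\end{proof}

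\begin{proof}[Proof of Lemma~\ref{lem:half}]
Choose $e_1,\dots,e_d\in B$ with maximal absolute determinant. By Cramer's rule, $B\subset\sum_j[-e_j,e_j]\subset d\con\{\pm e_1,\dots,\pm e_d\}$.

(a) The halfspace contains $e_j$ or $-e_j$ for each $j$. Changing signs, assume it contains all $e_j$, and take $A=d^{-1}\sum_j[0,e_j]$. If $B$ is a box, take one of its orthants instead.

(b) Let $\zeta$ be uniform on the $2d$ points $\pm2d^2e_j$. Subtracting a supporting affine function at $0$ changes both sides by the same amount, so assume $g\ge0=g(0)$. Then, for $z\in B$,
\[
 g(z)\le\max_{j,\pm}g(\pm de_j)\le\frac1{2d}\max_{j,\pm}g(\pm2d^2e_j)\le\E g(\zeta).\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:bdry}}\label{app:bdry}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Implicit constants may depend on $C$, $a$ and $\lambda$. We take $K\ge1/\alpha_*$, so that $F(R)\le\alpha_*$. In Steps~1--3, we assume that
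\begin{equation}\label{eq:resolved}
 s>0\qquad\text{and}\qquad\nu_b(s)\ge K_0\kappa,
\end{equation}
with a constant $K_0$ defined in Step~1.

\smallskip\noindent\textbf{Step 1. A random path into the interior.}
Put $s_i=2^is$ and let $m\ge0$ be the least index with $s_m\ge t$. Then $s_m\le2t$. For $i\le m$, write
\[
 y_i=b_{s_i},\qquad N_i=N_b(s_i),\qquad\nu_i=\vol N_i,\qquad A_i=y_i+\tfrac\lambda2M(y_i).
\]
By \eqref{eq:harnack}, $g_C$ takes values in $[\frac34s_i,\frac54s_i]$ on $A_i$. So the sets $A_i$ are disjoint compact subsets of $\intr C$.

Lemma~\ref{lem:ray}(a) gives $\nu_i\gtrsim2^i\nu_0$. We can therefore fix $\eta>0$, depending only on $C$ and $\lambda$, such that the numbers $\eta_i=\eta(\nu_0/\nu_i)^{1/d}$ satisfy $2d^2\sum_i\eta_i\le\lambda/8$. The bodies $B_i=\eta_iN_i$ all have volume $\eta^d\nu_0$. Put
\[
 K_0=(2/a)(2d/\eta)^d,\qquad\beta=\nu_0/K_0\ge\kappa .
\]

Multiply the vectors of Lemma~\ref{lem:chain} by $\lambda/(8K_d)$, so that $\xi_0+\dots+\xi_i$ lies in $\frac\lambda8N_i$ and has a density $\lesssim1/\nu_i$. Let $\zeta_i$ be the vector of Lemma~\ref{lem:half}(b) for $B_i$. Take all these vectors independent and define
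\[
 Z_i=y_i+\sum_{j\le i}\xi_j+\sum_{j<i}\zeta_j,\qquad h_i=y_{i+1}-y_i=-s_ib .
\]
Then $Z_i$ has a density $\lesssim1/\nu_i$. The sets $N_i$ increase and $\frac\lambda4N_i\subset\frac\lambda2M(y_i)$. Hence $Z_i+2d^2B_i\subset A_i$ and, for $i<m$, also $Z_i+h_i+2d^2B_i\subset A_{i+1}$.

\smallskip\noindent\textbf{Step 2. The cost of one move.}
Let $i<m$ and let $z$ be a possible value of $Z_i$. Define
\[
 r_i(z)=\inf\bigl\{r\ge0:\mu\bigl((z+B_i)\setminus G_r\bigr)<\beta\bigr\},
\]
which is finite and measurable in $z$. Let $r>r_i(z)$. By Lemma~\ref{lem:half}(a), every closed halfspace containing $z$ contains a set $A\in\cA$ with $A\subset z+B_i$ and
\[
 \mu(A)\ge a(2d)^{-d}\eta^d\nu_0-\kappa=2\beta-\kappa\ge\beta .
\]
(For the cube, $B_i$ is an axis-parallel box.) This set must meet $G_r$. So $z$ cannot be strictly separated from the compact set $G_r\cap(z+B_i)$, and is a convex combination $\sum_kp_kz_k$ of its points.

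At each $z_k$, there is a subgradient of norm at most $r$. Together with Lemma~\ref{lem:half}(b), this gives
\[
 \phi(z)\le\sum_kp_k\phi(z_k)\le\sum_kp_k\phi(z_k+h_i)+r|h_i|\le\E\phi(z+h_i+\zeta_i)+\Delta s_ir .
\]
Let $r\downarrow r_i(z)$ and integrate over the law of $Z_i$. Since $Z_{i+1}=Z_i+h_i+\zeta_i+\xi_{i+1}$, Jensen's inequality yields $\E\phi(Z_i)\le\E\phi(Z_{i+1})+\Delta s_i\E r_i(Z_i)$. Moreover, $\phi(y)\le\E\phi(Z_0)$ and $Z_m\in\Gamma(b,t,\lambda)$. Summing over $i$, we find
\begin{equation}\label{eq:sum}
 \phi(y)\le\sup_{\Gamma(b,t,\lambda)}\phi+\Delta\int_0^\infty S(r)\dd r,\qquad S(r)=\sum_{i<m}s_i\,\prob[r_i(Z_i)>r].
\end{equation}

\smallskip\noindent\textbf{Step 3. The total cost.}
We always have $S(r)\le2t$, so the range $r<R$ contributes at most $2Rt$ to the integral. Let $r\ge R$ and put $\alpha=F(r)$ and $\tau=\tau_b(\alpha)$. The event $r_i(Z_i)>r$ implies $\mu((Z_i+B_i)\setminus G_r)\ge\beta$. If $\alpha<\beta$, this is impossible, and $S(r)=0$.

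Suppose $\alpha\ge\beta$. By Markov's inequality and Fubini's theorem, and since $\vol B_i\asymp\beta$,
\[
 \prob[r_i(Z_i)>r]\le\frac1\beta\int_{A_i\setminus G_r}\prob[Z_i\in w-B_i]\dd\mu(w)\lesssim\frac{\mu(A_i\setminus G_r)}{\nu_i}.
\]
The terms of $S(r)$ with $s_i\le\tau$ add up to at most $2\tau$. For $s_i>\tau$, Lemma~\ref{lem:ray}(a,b) gives $s_i/\nu_i\lesssim\tau/\nu_b(\tau)\asymp\tau/\alpha$. As the sets $A_i$ are disjoint,
\[
 S(r)\lesssim\tau+\frac\tau\alpha\,\mu(C\setminus G_r)\le2\tau .
\]
Further, $\nu_b(s)=K_0\beta\le K_0\alpha$. By Lemma~\ref{lem:ray}(b), there is $\theta\in(0,1)$, depending only on $C$, $a$ and $\lambda$, such that $\theta s\le\tau/2$. Lemma~\ref{lem:ray}(c) then gives
\[
 S(r)\lesssim\dist\bigl(b_{\theta s},D(F(r))\bigr),\qquad r\ge R .
\]
By \eqref{eq:conc}, $b_{\theta s}\in C_{\theta\eps}$. Inserting this bound in \eqref{eq:sum} proves \eqref{eq:upper} under \eqref{eq:resolved}.

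\smallskip\noindent\textbf{Step 4. The remaining points.}
Suppose \eqref{eq:resolved} fails. For $s<s'\le t$, we have $b_{s'}\in C_{\eps/2}$ by \eqref{eq:conc}. If $\kappa=0$, then $s=0$. Apply the above to $b_{s'}$, let $s'\downarrow0$, and use the lower semicontinuity of $\phi$.

If $\kappa>0$, then $\nu_b(s)<K_0\kappa$. By Lemma~\ref{lem:ray}(b), there is a constant $K_1\ge1$ such that $s'=\tau_b(K_1\kappa)$ satisfies $\nu_b(s')\ge K_0\kappa$, provided $K_1\kappa\le\alpha_*$. Since $M(b_t)\supset t\rho\ball$, we have $\dep(b_t)\gtrsim t^d$. For large $K$, the assumptions on $t$ and $R$ thus ensure that $K_1\kappa\le\alpha_*$, $s'\le t$ and $K_1F(R)\le\alpha_*$. So $s<s'$, Steps~1--3 apply to $b_{s'}$, and $\phi(y)\le\phi(b_{s'})+\Delta L(s'-s)$. For $R<r<L$, we have
\[
 s'-s\lesssim\dist\bigl(y,D(K_1\kappa)\bigr)\le\dist\bigl(y,D(K_1F(r))\bigr).
\]
Hence $L(s'-s)\lesssim Rt+\Omega_\eps(K_1F,R)$. Lemma~\ref{lem:ray}(d) completes the proof.
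\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
There are $\eps,\gamma>0$ such that $\Omega_\eps(F,R)>\gamma$ for all $R$. In particular, $F>0$. For integer $i\ge0$, put $r_i=\inf\{r\ge0:F(r)\le2^{-i}\}$ and $\varrho_i=r_{i+1}-r_i$. Then $r_i\to\infty$, and $F\le2^{-i}$ on $(r_i,r_{i+1})$.

\smallskip\noindent\textbf{Step 1. Small caps around a segment.}
For every large $I$, there are $y\in C_\eps$ and a finite set $J$ of integers $i\ge I$ such that
\[
 \sum_{i\in J}\varrho_i\dist\bigl(y,D(2^{-i})\bigr)>\gamma .
\]
Moving $y$ slightly towards the origin, we may assume instead that $y=b_s\in C_{\eps/2}$ with $s>0$. Discarding zero terms, we may also assume that $s<\tau_i:=\tau_b(2^{-i})$ for all $i\in J$.

Let $\theta\in(0,1)$. By Lemmas~\ref{lem:mac} and~\ref{lem:ray}(a,b), $\dep(b_{\theta\tau_i})\lesssim\theta2^{-i}$. Write a halfspace that attains this depth as $\{g_i\le w_i\}$, where
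\[
 g_i(z)=\max_{z'\in C}\inpr{u_i,z'}-\inpr{u_i,z},\qquad|u_i|=1,\qquad w_i=g_i(b_{\theta\tau_i})\le2\Delta .
\]
Put $E_i=C\cap\{g_i\le7w_i\}$. A homothety with ratio $1/7$, centred at a zero of $g_i$ in $C$, maps $E_i$ into $C\cap\{g_i\le w_i\}$. Hence $\vol E_i\lesssim\theta2^{-i}$. Fix $\theta$, depending only on $C$ and $Q$, so small that $Q(E_i)\le2^{-i-2}$ and the halfspace misses $\frac12C$. Then $\inpr{u_i,b}\ge\rho/2$. As $g_i(b_\sigma)=g_i(b)+\sigma\inpr{u_i,b}$, we obtain
\[
 g_i(b_{\theta s})\le w_i,\qquad w_i\ge\theta\tau_i\rho/2\gtrsim\theta\dist\bigl(y,D(2^{-i})\bigr).
\]
The point $b_{\theta s}$ lies in $\intr C$ and in $C_{\theta\eps/2}$.

Repeat this for increasing $I$. We get constants $\eps_0,\gamma_0>0$ and, for $m\ge1$, points $y_m\in\intr C$, unit vectors $e_m$ and finite sets $J_m$, with $\max J_m<\min J_{m+1}$, such that
\[
 y_m\pm\eps_0e_m\in C,\qquad g_i(y_m)\le w_i\quad(i\in J_m),\qquad\sum_{i\in J_m}\varrho_iw_i\ge\gamma_0 .
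\]
Since $\vol E_i\to0$, a compact subset of $\intr C$ meets only finitely many $E_i$. Passing to a subsequence, assume that $y_m\to y_\infty$ and $e_m\to e_\infty$. For $m\le\infty$, put
\[
 S_m=\{y_m+\sigma e_m:|\sigma|\le\eps_0/4\}\subset y_m+\tfrac14M(y_m).
\]
For finite $m$, this segment lies in $\intr C$.

\smallskip\noindent\textbf{Step 2. Tilting the caps.}
For $i\in J_m$, define the affine functions
\[
 \ell_i^\pm(z)=k_iw_i-g_i(z)\pm\frac{w_i}{4\Delta}\inpr{e_m,z-y_m},
\]
where $k_i=6$ if $g_i(y_\infty)\le4w_i$ and $k_i=2$ otherwise. We have $|\nabla\ell_i^\pm|\le2$, and the last term is at most $w_i/2$ in absolute value on $C$. By \eqref{eq:harnack}, $g_i$ lies between $\frac34g_i(y_j)$ and $\frac54g_i(y_j)$ on $S_j$, for every $j\le\infty$. It follows that $\ell_i^\pm$ is
\begin{itemize}
\item positive on $S_m$ and negative on $C\setminus E_i$;
\item positive on $S_\infty$ if $k_i=6$, and negative on $S_\infty$ if $k_i=2$.
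\end{itemize}
In particular, $\ell_i^\pm$ has no zero on $S_j$ for large $j$. Choosing a further subsequence inductively, we can ensure that, for every $m$ and $i\in J_m$, the functions $\ell_i^\pm$ have no zero on $S_j$ for $j>m$ and are negative on $S_j$ for $j<m$.

Put $\delta_0=\min\{\eps_0/4,\gamma_0/(8\Delta)\}$ and define $c_m\in(0,\frac14]$ by $c_m\sum_{i\in J_m}\varrho_iw_i=2\Delta\delta_0$. For a sequence of signs $\omega=(\omega_m)_m$, let
\[
 \phi^\omega(z)=\tfrac12|z|^2+\sum_mc_m\sum_{i\in J_m}\varrho_i\bigl(\ell_i^{\omega_m}(z)\bigr)_+,\qquad z\in C,
\]
and $\phi^\omega=+\infty$ outside $C$. This function is closed and convex. It is finite on $\intr C$, where the sum is locally finite. It is $1$-strongly convex, so $T^\omega=(\partial\phi^\omega)^{-1}$ satisfies (i).

To check (ii), let $r\ge2\Delta$ be large and choose $I$ with $2^{-I-1}<F(r)\le2^{-I}$. Then $r\ge r_I$. At almost every point of $C$ outside $\bigcup_{i\ge I}E_i$,
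\[
 |\nabla\phi^\omega|\le\Delta+\tfrac12\sum_{i<I}\varrho_i\le\Delta+\tfrac12r_I\le r .
\]
Hence $Q(|\nabla\phi^\omega|>r)\le\sum_{i\ge I}2^{-i-2}<F(r)$.

\smallskip\noindent\textbf{Step 3. Uncountably many separated plans.}
Let $m$ be the first index at which two sequences $\omega$ and $\omega'$ differ, say $\omega_m=+$ and $\omega_m'=-$. On a neighbourhood of $S_m$, the earlier terms of the two sums are affine and equal, the $m$th terms are affine, and the later terms vanish. By the choice of $c_m$, there is a vector $x_0$ such that, on this neighbourhood,
\[
 \nabla\phi^\omega(z)=z+x_0,\qquad\nabla\phi^{\omega'}(z)=z+x_0-\delta_0e_m .
\]
Since $y_m+\delta_0e_m\in S_m$, at the point $x=y_m+x_0$ we have $T^\omega(x)=y_m$ and $T^{\omega'}(x)=y_m+\delta_0e_m$. As $T^{\omega'}$ is $1$-Lipschitz, this implies $d_H(T^\omega,T^{\omega'})\ge\delta_0/\sqrt2$.

The continuous convex functions on $C$ form a separable space for the supremum norm. By Lemma~\ref{lem:dH}, the mappings $T'$ in (iii) form a separable space for $d_H$. If every $T^\omega$ were within distance $\delta_0/4$ of such a mapping, that space would contain uncountably many elements at mutual distances at least $\delta_0/\sqrt2-\delta_0/2>0$, which is impossible. So some $\phi^\omega$ satisfies (iii) with $\delta=\delta_0/4$.
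\end{proof}

\end{document}
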